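# The odd annular Bar-Natan category at nonzero loop value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necheles and Wehrli identified the odd annular Bar-Natan category with the odd dotted Temperley–Lieb supercategory at loop value $\delta=0$. We deform the cobordism category by a unit $q$ of an arbitrary commutative ring and extend the equivalence, dots included, to loop value $\delta=q-q^{-1}$. We compute all morphism modules and describe them by intertwiners. As applications we obtain an odd quantum annular link homology with an action of quantum $\mathfrak{osp}(1|2)$, and an $\mathfrak{sl}_2$-action on ordinary odd annular Khovanov homology.

## 1. Introduction

Throughout, $\Bbbk$ is a commutative ring. We use the language of monoidal supercategories [BE].

### Previous results

Necheles and Wehrli [NW] defined an odd dotted Temperley–Lieb supercategory $\mathcal{TL}_{o,\bullet}(\delta)$ for every $\delta\in\Bbbk$. They also defined an annular version $\mathcal{BN}_o(\mathbb A)$ of Putyra's category of chronological cobordisms [Pu]. Their main theorem gives a fully faithful monoidal superfunctor
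$$\mathcal{TL}_{o,\bullet}(0)\longrightarrow\mathcal{BN}_o(\mathbb A),$$
which becomes an equivalence after adding direct sums and parity shifts. They use it to explain the $\mathfrak{gl}(1|1)$-action of Grigsby and Wehrli [GW] on odd annular Khovanov homology. Their functor to $\mathfrak{gl}(1|1)$-modules kills the dots and is not full.

To my knowledge this is the strongest result in the odd setting, and no cobordism model was known for $\delta\neq0$. On the algebraic side, Brundan and Ellis [BE] related the undotted category at generic $\delta$ to quantum $\mathfrak{osp}(1|2)$.

In the even setting, the undeformed equivalence goes back to Russell [Ru]; see also [HRW]. Beliakova, Putyra and Wehrli [BPW] deformed the even annular category and identified it, modulo dots on essential components, with the Temperley–Lieb category; see also [BHPW]. Their TQFT comes from Hochschild homology of arc algebras. Odd arc algebras are not associative [NV], and their Hochschild theory is delicate [Sp]. We take the deformation rule from [BPW], but construct the TQFTs directly.

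### New results

Fix $q\in\Bbbk^\times$ and put $\delta=q-q^{-1}$. In §2 we define a cobordism category $\mathcal{BN}_q$ with $\mathcal{BN}_1=\mathcal{BN}_o(\mathbb A)$. We also define $\mathcal{TL}(\delta,\kappa)$ by inserting a unit $\kappa$ in the four-term dot relation of [NW], so that $\mathcal{TL}(\delta,1)=\mathcal{TL}_{o,\bullet}(\delta)$. Let $O_n$ denote $n$ concentric essential circles.

**Theorem A.** *For every $\Bbbk$ and $q$ there is a fully faithful monoidal superfunctor*
$$\mathcal I:\mathcal{TL}(\delta,q)\longrightarrow\mathcal{BN}_q,\qquad n\mapsto O_n .$$
*It induces an equivalence between the additive closures of the supergraded extensions. If $n+m$ is odd, then $\operatorname{Hom}(O_n,O_m)=0$. If $n+m=2N$, then*
$$\operatorname{Hom}(O_n,O_m)\cong\Bbbk^{\,\mathrm{Cat}_N}\oplus(\Bbbk/\delta)^{\,N\cdot\mathrm{Cat}_N},\qquad \mathrm{Cat}_N=\tfrac1{N+1}\tbinom{2N}{N}.$$

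The case $q=1$ is the main theorem of [NW]. Our proof does not use that theorem.

Only the class of $\kappa$ modulo $\delta$ matters (§2.1). So $\mathcal{TL}(\delta,q)$ is exactly $\mathcal{TL}_{o,\bullet}(\delta)$ when $q=1$ or $1+q$ is invertible. In particular, over an algebraically closed field, Theorem A gives a cobordism model of $\mathcal{TL}_{o,\bullet}(\delta)$ for **every** $\delta$.

Let $\Lambda_n$ be the exterior algebra on $n$ generators. In §3 we construct a TQFT $\mathcal Q$ on $\mathcal{BN}_q$ with $\mathcal Q(O_n)=\Lambda_n$. In §5 we define operators $E^{(r)},F^{(r)}$ on $\Lambda_n$, the divided powers of quantum $\mathfrak{osp}(1|2)$.

**Theorem B.** *Let $\Bbbk$ be arbitrary and $n\equiv m\pmod 2$.*

1. *For every $q$, the functor $\mathcal Q$ identifies $\operatorname{Hom}(O_n,O_m)$, modulo dotted diagrams, with the module of linear maps $\Lambda_n\to\Lambda_m$ that preserve the annular degree and supercommute with all $E^{(r)}$ and $F^{(r)}$.*
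2. *For $q=1$, the odd Khovanov TQFT identifies the whole of $\operatorname{Hom}(O_n,O_m)$ with the module of all linear maps $\Lambda_n\to\Lambda_m$ that supercommute with all $F^{(r)}$.*

**Theorem C.** *The odd Khovanov bracket of an oriented annular link deforms to a complex over $\mathcal{BN}_q$ whose homotopy type is a link invariant. Applying $\mathcal Q$ gives a triply graded link homology with an action of quantum $\mathfrak{osp}(1|2)$ and its divided powers. It depends nontrivially on $q$, and at $q=1$ it is odd annular Khovanov homology.*

The last result concerns the undeformed theory. It is an odd counterpart of the trapezoidality theorem of [GLW].

**Corollary D.** *Rational odd annular Khovanov homology carries an action of $\mathfrak{sl}_2$ whose raising operator has annular degree $4$. Fix the homological degree and the difference between the quantum and annular degrees, and let $d_k$ be the dimension in annular degree $k$. Let $\nu\in\{0,1\}$ be the parity of the winding number. Then*
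$$\sum_k d_kz^k=(z+z^{-1})^{\nu}\,\chi(z^2),$$
*where $\chi$ is the character of a finite-dimensional $\mathfrak{sl}_2$-module. In particular $d_k=d_{-k}\ge d_{k+4}$ for $k\ge0$.*

## 2. The two categories

We write $f\doteq g$ if $f=\pm q^jg$ for some integer $j$.

### 2.1 Diagrams

For $\kappa\in\Bbbk^\times$, let $\mathcal{TL}(\delta,\kappa)$ be the strict monoidal supercategory with objects $n\geq 0$, generated by odd morphisms $\cup:0\to2$, $\cap:2\to0$ and a dot $y:1\to1$. Subscripts indicate positions, so that $y_1=y\otimes1$ and $y_2=1\otimes y$. The relations are:

- **(T1)** $(\cap\otimes1)(1\otimes\cup)=1=-(1\otimes\cap)(\cup\otimes1)$.
- **(T2)** $\cap\cup=\delta$ and $\cap y_1\cup=0$.
- **(T3)** $y_1\cup=y_2\cup$, $\ \cap y_1=\cap y_2$, and $y^2=0$.
- **(T4)** $\cup\cap y_1-y_1\cup\cap=\kappa(y_1-y_2)$.

Composing (T4) with $\cup$ gives $\delta y_1\cup=0$, so $\delta y=0$ by (T1). Hence the category depends on $\kappa$ only modulo $\delta$.

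### 2.2 Cobordisms

Let $\mathbb A\subset\mathbb R^2\subset S^2$ be a round annulus. Its *holes* are the two components of $S^2\setminus\mathbb A$. A circle is *trivial* if it bounds a disc in $\mathbb A$, and *essential* otherwise. Essential circles are numbered from the outside in.

On the universal cover of $\mathbb A$ we use the counterclockwise angle $\theta$, scaled so that the deck transformation is $\tau:\theta\mapsto\theta+1$. "Right" means the direction of increasing $\theta$.

As in [Pu, NW], a *chronological cobordism* is a dotted surface in $\mathbb A\times[0,1]$ on which the height is a Morse function, with all dots and critical points at distinct heights. We call these points *events*. They are births, deaths, saddles (merges or splits) and dots. A *cylinder* is a cobordism without events.

Each death is oriented clockwise or counterclockwise. Each saddle is a surgery along an oriented arc. Rotating the arrow of a split clockwise by $90^\circ$ gives an arrow from its *first* new circle to its *second*.

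Splits, deaths and dots are odd, while births and merges are even. The *weight* $w(p)$ of an event $p$ is $1$ for a birth or death, $-1$ for a saddle, and $-2$ for a dot.

A *lifted cobordism* is a chronological cobordism with a lift $\tilde p$ of each event $p$ to the universal cover. Isotopies carry the lifts along.

The objects of $\mathcal{BN}_q$ are closed $1$-manifolds in the interior of $\mathbb A$. Its morphisms are linear combinations of lifted cobordisms, modulo chronological isotopy relative to the boundary and the following relations.

- **(C0)** Replacing $\tilde p$ by $\tau\tilde p$ multiplies a cobordism by $q^{w(p)}$.
- **(C1)** Reversing the orientation of a split or death changes the sign. Reversing that of a merge has no effect.
- **(C2)** Two consecutive events $s,t$ taking place in disjoint discs may be interchanged, keeping their lifts. The sign is $(-1)^{|s||t|}$, with two exceptions.
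  - If two saddle arcs join the same two circles, the sign is $-1$ when they point to the same circle and $+1$ otherwise.
  - Two saddle arcs form a *ladybug* if their four ends alternate on one circle. Orient that circle so that one of the arcs is on its left, and travel from the tail of this arc to the next end of an arc. The sign is $+1$ if that end is a head and $-1$ otherwise. Either arc gives the same answer.
- **(C3)** A birth followed by a merge of the new circle with another circle equals a cylinder. So does a split followed by the clockwise death of its first circle.
- **(C4)** Two consecutive dots on a circle give $0$. If $\eta$, $\varepsilon$ and $\bullet$ denote the birth, clockwise death and dot of a small circle, then
$$\varepsilon\eta=0,\qquad \varepsilon\bullet\eta=1,\qquad 1=\eta\varepsilon\bullet+\bullet\,\eta\varepsilon .$$
The last identity is called *neck cutting*.

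Each relation in (C3) and (C4) takes place over a small disc that meets the rest of the $1$-manifold in at most one arc. All its events are lifted to the same lift of that disc.

The product $S\otimes S'$ puts $S$ outside $S'$, with the events of $S$ above those of $S'$. As in [NW], we suppress radial rescalings. By (C2), $\mathcal{BN}_q$ is a monoidal supercategory.

For $q=1$ the lifts are irrelevant and we recover $\mathcal{BN}_o(\mathbb A)$. The ladybug sign is then immaterial, since both sides of that relation vanish [NW, §3.3]. They do not vanish in general.

## 3. Two TQFTs

### 3.1 The undeformed TQFT

Let $\Lambda(C)$ be the exterior algebra on generators $x_c$, one for each circle $c$ of $C$. Write $x_c$ also for left multiplication, and $\partial_c$ for left contraction. The odd TQFT $\mathcal Z$ assigns:

- to a birth, the inclusion;
- to a clockwise death of $c$, the map $\partial_c$;
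- to a dot on $c$, the map $x_c$;
- to a merge of $a,b$ into $c$, the substitution $x_a,x_b\mapsto x_c$;
- to a split of $c$ into a first circle $a$ and a second circle $b$, the map $\omega\mapsto(x_a-x_b)\,\omega|_{x_c=x_a}$.

We use the known fact that $\mathcal Z$ respects (C1)–(C4) over $\mathbb Z$, with lifts forgotten, and sends both sides of a ladybug relation to zero ([ORS], [Pu], [NW, §6.1]).

A *state* $\sigma$ labels each circle by $\pm1$. It corresponds, up to sign, to the monomial in those $x_c$ with $\sigma(c)=-1$. Its *annular degree* $k$ is the sum of the labels of the essential circles.

The formulas show that an event $p$ changes the sum of all labels by $w(p)$, and changes $k$ by $0$ or $-2$. So the $k$-preserving part $\mathcal Z_0$ of $\mathcal Z$ is also a functor respecting (C1)–(C4). It kills dots on essential circles.

### 3.2 Twisting

We twist $\mathcal Z_0$ to a functor $\mathcal Q$ over $\Bbbk$, and $\mathcal Z$ to a functor $\mathcal R$ over $\Bbbk/\delta$. Note that $q^2=1$ in $\Bbbk/\delta$.

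A *marking* $\mu$ of $C$ is a choice of lift of each trivial circle. Let $\tau_c\mu$ be obtained by translating the lift of $c$ by $\tau$. Define $\mathcal Q(C)$ by taking one copy of $\Lambda(C)$ for each marking and imposing
$$(\tau_c\mu,\omega)=q^{\sigma(c)}(\mu,\omega)\tag{1}$$
for each monomial $\omega$ with state $\sigma$. Any marking identifies $\mathcal Q(C)$ with $\Lambda(C)$. Put $\mathcal R(C)=\mathcal Q(C)\otimes\Bbbk/\delta$. Cylinders act by transporting markings and monomials.

Let $p$ be an event taking place in a small disc $W$, and let $\tilde W$ be the lift of $W$ containing $\tilde p$. A circle is *active* for $p$ if it meets $W$. A saddle is *turning* if it relates one trivial circle to two essential circles.

For each active trivial circle $c$ we select a lift $\tilde c(p)$. If $p$ is not turning, exactly one lift of $c$ meets $\tilde W$, and we select it.

If $p$ is turning, two lifts meet $\tilde W$: a *left* one, and its translate by $\tau$, the *right* one. To choose between them, give each essential circle $A$ the sign
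$$\rho(A)=\begin{cases}\sigma(A)&\text{for }\mathcal Q,\\ (-1)^{\#\{\text{essential circles outside }A\}}&\text{for }\mathcal R.\end{cases}$$
Select the right lift if the outer of the two active essential circles has $\rho=+1$, and the left lift otherwise.

We define $\mathcal Q(p)$ and $\mathcal R(p)$ one matrix entry at a time. Given an input state and an output state, choose markings that use the lifts $\tilde c(p)$ and agree on inactive circles. In these markings, the entry is that of $\mathcal Z_0(p)$ or $\mathcal Z(p)$ respectively.

For both functors, every nonzero entry has the following property.

> **(∗)** The two essential circles of a turning saddle have opposite values of $\rho$. Every other essential circle keeps its value of $\rho$ across the event.

**Proposition 3.1.** *$\mathcal Q$ and $\mathcal R$ are well-defined superfunctors on $\mathcal{BN}_q$.*

*Proof.* Between events, trivial circles sweep out tubes. The twisting depends only on which lifts of these tubes meet the lifted events, and on the order of the essential circles. So it is invariant under chronological isotopy.

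Relation (C1) is inherited from $\mathcal Z$. So are (C3) and (C4): they contain no turning saddle, and the common lifted disc selects compatible markings throughout.

Replacing $\tilde p$ by $\tau\tilde p$ translates all the lifts $\tilde c(p)$. By (1), an entry is multiplied by $q^j$, where $j$ is the change in the sum of the labels of trivial circles. For $\mathcal Q$ we have $j=w(p)$, and for $\mathcal R$ we have $j\equiv w(p)\pmod 2$. This proves (C0).

It remains to prove (C2). Let $C_{00}$ and $C_{11}$ be the initial and final $1$-manifolds. Let $C_{10}$ and $C_{01}$ be the results of performing only $s$ and only $t$. By (C0), we may choose $\tilde s$ and $\tilde t$ as we please. In Steps 1–3 we assume that the configuration is not a ladybug.

*Step 1: reduction to exponents.* Fix states on $C_{00}$ and $C_{11}$. On each route at most one intermediate state contributes. Indeed, at most one intermediate circle is active for both events, and its label is determined by the sum of all labels. Since $\mathcal Z$ and $\mathcal Z_0$ satisfy (C2) over $\mathbb Z$, either neither route contributes, or both do and the signs are correct. We may therefore fix contributing states on all four manifolds and compare powers of $q$.

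Call a trivial circle *shared* if it is active for both events. A trivial circle active for just one event occurs in two of the manifolds, and by (∗) it has the same selected lift in both. For a shared circle $c$ define $d(c)$ by $\tilde c(t)=\tau^{d(c)}\tilde c(s)$, and put
$$\Delta_{ij}=\sum_{c\subset C_{ij}\text{ shared}}\sigma(c)\,d(c).$$
Mark the shared circles of $C_{00}$ by $\tilde c(s)$ and those of $C_{11}$ by $\tilde c(t)$. By (1), the two routes acquire the factors $q^{-\Delta_{10}}$ and $q^{-\Delta_{00}+\Delta_{01}-\Delta_{11}}$. So it suffices to show
$$\Delta_{00}+\Delta_{11}=\Delta_{10}+\Delta_{01},\tag{2}$$
and for $\mathcal R$ it suffices to show this modulo $2$. There is nothing to prove if there are no shared circles. This covers births and deaths.

*Step 2: $t$ is a dot.* For $\mathcal R$, changing a marking is multiplication by a scalar and the selected lifts do not depend on states. So $\Delta_{i0}\equiv\Delta_{i1}\pmod 2$.

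For $\mathcal Q$, the dot must lie on a trivial circle both before and after $s$. If there are shared circles, then all active circles are trivial. Their union lifts to the cover, and we can make every $d(c)$ zero.

*Step 3: two saddles.* Collapsing the two discs turns the active circles into a connected four-valent graph $G\subset\mathbb A$ with vertices $s,t$. If $G$ lifts to the cover, choose $\tilde s,\tilde t$ on one lift; then every $d(c)$ is zero. Assume that $G$ does not lift.

Suppose first that $G$ consists of a cycle $\gamma$ through $s$ and $t$, a loop $\ell$ at $s$, and a loop $\ell'$ at $t$. The circles active for both saddles are $\gamma,\gamma\ell,\gamma\ell',\gamma\ell\ell'$, one in each manifold. We show in three cases that every $d(c)$ can be made zero.

(a) *One loop, say $\ell'$, is trivial.* If $\ell$ is also trivial, then $\gamma$ is essential and nothing is shared. Otherwise the shared circles are $\gamma,\gamma\ell'$ or $\gamma\ell,\gamma\ell\ell'$. They differ by inserting the trivial loop $\ell'$. In the second case $s$ is turning, and $\rho(\ell)$ selects the same side for both. So the two circles have the same $d$, which is zero for a suitable $\tilde t$.

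(b) *Both loops are essential and $\gamma$ is trivial.* The shared circles are $\gamma$ and $c=\gamma\ell\ell'$. The preimage of $G$ is a ladder whose rungs are the lifts of $\gamma$. Choose $\tilde s,\tilde t$ on one rung, so that $d(\gamma)=0$. By (∗), the outer active essential circle has the same $\rho$ in the three manifolds not containing $c$. So $s$ and $t$ select the lift of $c$ on the same side of the rung, and $d(c)=0$.

(c) *All three cycles are essential.* Then $\gamma$ lies between $\ell$ and $\ell'$. The shared circles are $\gamma\ell$, for which $s$ is turning, and $\gamma\ell'$, for which $t$ is turning. By (∗), $\rho$ alternates on $\ell,\gamma,\ell'$, so the saddles select opposite sides. Say $s$ selects the right.

Choose $\tilde t$ between $\tilde s$ and $\tau\tilde s$ on the line covering $\gamma$. The lift of $\gamma\ell$ selected by $s$ runs along this line from $\tilde s$ to $\tau\tilde s$, so it passes through $\tilde t$. The lift of $\gamma\ell'$ selected by $t$ runs from $\tau^{-1}\tilde t$ to $\tilde t$, so it passes through $\tilde s$. Both values of $d$ vanish.

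The only other possibility is that $G$ has four edges from $s$ to $t$. It then cuts $S^2$ into four cyclically ordered faces, and the holes lie in different faces.

(d) *The holes lie in adjacent faces.* No saddle is turning. The trivial circles avoid the edge between the holes, and the union of the other three edges lifts. Again every $d(c)$ can be made zero.

(e) *The holes lie in opposite faces.* Up to isotopy, one of the four manifolds has active circles $A$ (outer) and $B$, joined by radial arcs at $\theta(\tilde s)=0$ and $\theta(\tilde t)=\frac12$. Surgery at $s$ alone gives a circle $c$, and surgery at $t$ alone gives $c'$. Surgery at both gives circles $a$ and $b$, lying over $[0,\frac12]$ and $[\frac12,1]$. Recording lifts by their $\theta$-intervals, we have:

| circle | lift selected by $s$ | lift selected by $t$ |
|---|---|---|
| $a$ | $[0,\frac12]$ | $[0,\frac12]$ |
| $b$ | $[-\frac12,0]$ | $[\frac12,1]$ |
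| $c$ | $[0,1]$ if $\rho(A)=1$, else $[-1,0]$ | $[0,1]$ |
| $c'$ | $[-\frac12,\frac12]$ | $[\frac12,\frac32]$ if $\rho(A)=1$, else $[-\frac12,\frac12]$ |

Thus $d(a)+d(b)=1=d(c)+d(c')$, which gives (2) modulo $2$. Since we are not at a ladybug, the initial active circles are $A,B$ or $a,b$. For a nonzero entry of $\mathcal Z_0$, the labels of $a,b,c,c'$ are all $-1$ in the first case and all $+1$ in the second. So (2) holds exactly for $\mathcal Q$.

*Step 4: ladybugs.* For $\mathcal R$, each side is a scalar multiple of its value under $\mathcal Z$, hence zero.

For $\mathcal Q$, note that $G$ has four edges from $s$ to $t$. If $G$ lifts, or in case (d), one system of markings serves for all four maps and all states. Both sides then equal their values under $\mathcal Z_0$, which are zero.

In case (e) we may assume by symmetry that $c$ is the initial circle. By (C1) we may orient the arc at $s$ towards decreasing $\theta$ and the arc at $t$ inwards. The first circles of the two splits are then $A$ and $a$, and the ladybug sign is $+1$.

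Mark $c$ by $[0,1]$, $c'$ by $[-\frac12,\frac12]$, and $a,b$ by the lifts selected by $s$. Both routes kill $x_c$. By the table and (1), they act on $1$ as follows:
$$1\mapsto qx_A-x_B\mapsto(q-q^{-1})x_{c'},\qquad 1\mapsto qx_a-q^{-1}x_b\mapsto(q-q^{-1})x_{c'}.\tag{3}$$
Inactive variables are carried along on the right. The two routes agree. ∎

## 4. Proof of Theorem A

### 4.1 The generators

We define three odd morphisms of $\mathcal{BN}_q$, again denoted $y,\cup,\cap$.

- $y$ is a dot on $O_1$. Carrying the dot once around the annulus gives $y=q^{-2}y$. So $\delta y=0$, and the lift of the dot does not matter.
- $\cup$ is the birth of a circle, which stretches around the annulus and splits into $O_2$ with the outer circle first. The lifted birth lies on the right lift at the lifted saddle.
- $\cap$ merges $O_2$ into a trivial circle, which dies clockwise. The lifted death lies on the left lift at the lifted saddle.

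Let $\iota:\Lambda_{n-2}\to\Lambda_n$ rename the variables in order, skipping $x_i,x_{i+1}$. Let $\pi$ set $x_i=x_{i+1}=0$ and undo the renaming. The definitions give
$$\begin{aligned}
\mathcal Q(\cup_i)&=(qx_i-x_{i+1})\iota,&\mathcal Q(\cap_i)&=\pi(\partial_i+q^{-1}\partial_{i+1}),&\mathcal Q(y_i)&=0,\\
\mathcal R(\cup_i)&=q^{i-1}(x_i-x_{i+1})\iota,&\mathcal R(\cap_i)&=q^i\pi(\partial_i+\partial_{i+1}),&\mathcal R(y_i)&=x_i.
\end{aligned}\tag{4}$$

Call a trivial circle *empty* if its disc contains no other circle. We will use two simplifications.

- **(S1)** A birth, possibly dotted, followed by a merge of the new circle is $\doteq$ a cylinder with the same number of dots. To see this, move the dot past the merge and apply (C3).
- **(S2)** A split that produces an empty circle is a combination of two cobordisms, each having just one birth and one dot. To see this, cut the neck at that circle, move the dot preceding the death below the split, and apply (C3).

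We also use standard facts about curves on surfaces (see [Gr]). The space of systems of $n$ essential circles in $\mathbb A$ is contractible. So is each component of the space of crossingless arc systems in a disc with fixed ends. An arc joining two adjacent essential circles is unique up to isotopy when its ends may slide.

**Lemma 4.1.** *The morphisms $y_i,\cup_i,\cap_i$ generate all morphisms between the objects $O_n$. A closed cobordism with no essential circle at any regular height is a scalar.*

*Proof.* Let $\mathcal S$ be the linear subcategory that these morphisms generate. A *filling* of $C$ is a lifted cobordism $O_n\to C$ whose only events are births and dots. By the contractibility just recalled, a filling of $O_n$ is $\doteq$ a product of dots $y_i$.

Suppose that $c$ is an empty circle of $C$. In a filling, $c$ has been empty since its birth. We can therefore keep it small and raise its birth and dots past all other events, using (C2). So a nonzero filling of $C$ is $\doteq$ a filling of $C\setminus c$ followed by a birth of $c$ with at most one dot. We call this *raising $c$*.

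We claim that a filling $f$ followed by one event $p$ is a combination of composites $f'g$, with $f'$ a filling and $g\in\mathcal S$. The first assertion follows from this by induction on the number of events.

The claim is clear for a birth or dot. For a death, raise the dying circle and use (C4).

For a saddle, induct on the number of trivial circles of $C$. If there is an inactive empty circle, raise it, move its birth and dot above $p$, and apply the inductive hypothesis. Otherwise every empty circle is active, and there are four cases.

1. *A merge involving an empty circle.* Raise that circle and use (S1).
2. *Any other merge.* Then $C$ has no trivial circles, and $p$ merges two adjacent essential circles. Cut the neck at the new circle. This leaves $\cap_i$, dots and a filling.
3. *A split that is not turning.* One of the new circles is trivial and does not enclose the other. It is empty, since otherwise it would enclose an inactive empty circle. Use (S2).
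4. *A turning split of $c$.* Any other trivial circle would have to enclose $c$, and hence the surgery arc. This is impossible, since together they contain an essential loop. So $c$ is the only trivial circle. Raising it leaves $\cup_i$, dots and a cylinder.

If there is no essential circle at any height, cases 2 and 4 never occur. This proves the second assertion. ∎

**Lemma 4.2.** *The morphisms $y,\cup,\cap$ satisfy (T1)–(T4) with $\kappa=q$.*

*Proof.* In each case we obtain a relation with unknown coefficients and then determine them by (4). Since $\delta y=0$, coefficients of dotted terms need only be determined modulo $\delta$.

(T1). Put the two saddles of a zigzag at different angles and interchange them. The birth now cancels the merge, and the split cancels the death. So each zigzag is a scalar multiple of the identity. Applying $\mathcal Q$ and evaluating on $1$ gives the scalars $1$ and $-1$.

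(T2). Move the dot, if there is one, below the split. Put the saddles at different angles and interchange them by the ladybug relation. No essential circle remains, so the result is a scalar by Lemma 4.1. Applying $\mathcal Q$ gives $q-q^{-1}$ without the dot and $0$ with it.

(T3). Moving the dot past the saddle and along the trivial circle gives $y_1\cup\doteq y_2\cup$ and $\cap y_1\doteq\cap y_2$. Applying $\mathcal R$ and evaluating on $1$ shows that both units are $1$ modulo $\delta$. The relation $y^2=0$ is part of (C4).

(T4). Let $M:O_2\to O_2$ be the merge along a radial band, followed by the split across that band. Cutting the neck between the saddles gives
$$M=\lambda_1\cup\cap y_1+\lambda_2\,y_1\cup\cap,\qquad\lambda_1,\lambda_2\in\Bbbk^\times .$$

Alternatively, slide the splitting arc out of the band, until its ends lie on the outer circle on either side of the band. Interchange the saddles. Now an empty circle splits off the outer circle and then merges with the inner one. By (S2) and (S1),
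$$M=\lambda_3y_1+\lambda_4y_2 .$$

Apply $\mathcal R$ to both expressions. Evaluating on $1$ gives $\lambda_3\equiv q\lambda_1\equiv-\lambda_4$ modulo $\delta$. Evaluating on $x_2$ gives $\lambda_3\equiv-q\lambda_2$. Dividing by $\lambda_1$ yields (T4). ∎

Lemma 4.2 defines the monoidal superfunctor $\mathcal I$, and Lemma 4.1 shows that it is full. We omit $\mathcal I$ from the notation when applying $\mathcal Q$ or $\mathcal R$ to diagrams.

### 4.2 Faithfulness

By (T1) and the super interchange law, the *bending* map
$$\operatorname{Hom}(n,m)\to\operatorname{Hom}(n+1,m-1),\qquad f\mapsto\cap_m(f\otimes1),\tag{5}$$
is bijective. On homogeneous elements its inverse is $g\mapsto\pm(g\otimes1)\cup_{n+1}$. Bending commutes with $\mathcal I$, so it suffices to treat $\operatorname{Hom}(2N,0)$.

We use the same diagrams as [NW, §6], drawn with caps. A dotted crossingless matching of $2N$ points is *standard* if each arc has at most one dot and no dotted arc is nested inside another arc. Fix an order of the caps and dots for each such matching.

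**Lemma 4.3.** *Standard matchings span $\operatorname{Hom}(2N,0)$ in $\mathcal{TL}(\delta,\kappa)$.*

*Proof.* By (T1) and (T3), isotopic dotted diagrams agree up to sign. Closed components are removed by (T2) and (T3). So matchings with at most one dot on each arc span.

Suppose a dotted arc is nested. Apply (T4) between it and the arc immediately enclosing it. Since $\kappa$ is a unit, this expresses the matching through three terms. In one, the dot has moved to the enclosing arc. In the other two, the two arcs have been reconnected side by side, so there are fewer nested pairs.

Discard terms with two dots on an arc. Then induct, first on the number of nested pairs and then on the total nesting depth of the dots. ∎

Call $J\subset\{1,\dots,n\}$, and its monomial $x_J$, *ballot* if $|J\cap\{1,\dots,j\}|\le j/2$ for all $j$. For a standard matching $T$, let $J(T)$ be the set of right ends of its undotted arcs.

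The map $T\mapsto J(T)$ is a bijection onto the ballot subsets of $\{1,\dots,2N\}$. To invert it, go through $J$ in increasing order and join each element to the nearest free point on its left. Then join the remaining points consecutively by dotted arcs. There are $\binom{2N}N$ ballot sets. Of these, $\mathrm{Cat}_N$ have size $N$, and they correspond to the undotted matchings.

By (4), $\mathcal R(T)(x_J)$ is a unit if $J$ contains exactly one end of each undotted arc and no end of a dotted arc. Otherwise it is zero. Among the sets $J$ giving a unit, $J(T)$ is the unique one with the largest sum of elements. The same statements hold for $\mathcal Q(T)$ when $T$ is undotted. Ordering ballot sets by their sums, we obtain:

> **(△)** The matrix $\big(\mathcal R(T)(x_{J(T')})\big)$ indexed by standard matchings is triangular with unit diagonal entries. So is the matrix $\big(\mathcal Q(T)(x_{J(T')})\big)$ indexed by undotted matchings.

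Suppose that $\sum a_T\,\mathcal I(T)=0$, where $T$ runs over standard matchings. Applying $\mathcal Q$, which kills the dotted ones, gives $a_T=0$ for undotted $T$. Applying $\mathcal R$ gives $a_T\in\delta\Bbbk$ for dotted $T$. Since $\delta y=0$ in $\mathcal{TL}(\delta,q)$, it follows that $\sum a_TT=0$.

So $\mathcal I$ is faithful. The same argument shows that each undotted matching contributes a summand $\Bbbk$, and each of the $N\cdot\mathrm{Cat}_N$ dotted standard matchings contributes a summand $\Bbbk/\delta$. There are no diagrams when $n+m$ is odd.

Finally, let $c$ be an empty circle and let $\Pi$ denote the parity shift. By (C4), the maps $(\varepsilon\bullet,\varepsilon)$ and $(\eta,\bullet\,\eta)$ are inverse even isomorphisms
$$C\sqcup c\cong C\oplus\Pi C .\tag{6}$$
This is the usual delooping [BN, Pu]. Hence every object is evenly isomorphic to a sum of parity shifts of some $O_n$. Theorem A is proved. ∎

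## 5. Intertwiners

Let $K_i$ act on a monomial of $\Lambda_n$ by $q^{\sigma(i)}$, and put $K=K_1\cdots K_n=q^k$. Define
$$F_i=(-1)^{i-1}K_1\cdots K_{i-1}\,x_i,\qquad E_i=\partial_i\,K_{i+1}^{-1}\cdots K_n^{-1},$$
$$F^{(r)}=\sum_{i_1<\dots<i_r}F_{i_1}\cdots F_{i_r},\qquad E^{(r)}=\sum_{i_1>\dots>i_r}E_{i_1}\cdots E_{i_r}.$$
Write $F=F^{(1)}$ and $E=E^{(1)}$. Identities among these operators may be checked over the domain $\mathbb Z[q^{\pm1}]$.

Put $v=-q^{-2}$. We have $F_i^2=E_i^2=0$, and for $i<j$ we have $F_jF_i=vF_iF_j$ and $E_iE_j=vE_jE_i$. Hence
$$F^r=\prod_{j=1}^r(1+v+\dots+v^{j-1})\cdot F^{(r)},\tag{7}$$
and likewise for $E$. In particular $F^{(r)}F^{(r')}$ is a Gaussian binomial coefficient times $F^{(r+r')}$. So the $F^{(r)}$, for $r\ge0$, span an algebra $H$.

For $i\ne j$ the operators $E_i$ and $F_j$ anticommute, while
$$E_iF_i+F_iE_i=(-1)^{i-1}K_1\cdots K_{i-1}K_{i+1}^{-1}\cdots K_n^{-1}.$$
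After multiplication by $q+q^{-1}=K_i+K_i^{-1}$, the sum over $i$ telescopes. In annular degree $k$ we obtain
$$EF+FE=\frac{q^{-k}-(-q)^k}{q^{-1}+q},\tag{8}$$
where the right side is a Laurent polynomial. This is the defining relation of the idempotented quantum $\mathfrak{osp}(1|2)$ of Clark and Wang [CW]. At $q=1$ the right side is $0$ or $1$ according to the parity of $k$, which is the $\mathfrak{gl}(1|1)$ relation of [GW].

A homogeneous map $\phi$ *supercommutes* with $F^{(r)}$ if $\phi F^{(r)}=(-1)^{r|\phi|}F^{(r)}\phi$, and similarly for $E^{(r)}$. A general map supercommutes if its homogeneous parts do.

**Lemma 5.1.** *The maps $\mathcal Q(\cup_i)$ and $\mathcal Q(\cap_i)$ supercommute with all $E^{(r)}$ and $F^{(r)}$. If $q=1$, the maps $x_i$ supercommute with all $F^{(r)}$.*

*Proof.* By (7), for the first assertion it suffices to take $r=1$. On $\Lambda_n\otimes\Lambda_{n'}$ we have
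$$F=F\otimes1+(-1)^nK\otimes F,\qquad E=E\otimes K^{-1}+1\otimes E .$$
Cups and caps preserve $k$ and the parity of $n$, so it suffices to check on $\Lambda_2$. There $E$ and $F$ kill $qx_1-x_2$, and $\mathcal Q(\cap)$ kills $F(1)=x_1-qx_2=-E(x_1x_2)$.

If $q=1$, each $x_i$ anticommutes with each $F_j$. ∎

The next lemma is a version of the usual Weyl filtration argument.

**Lemma 5.2.** *The ballot monomials generate $\Lambda_n$ as an $H$-module.*

*Proof.* We prove a stronger statement by induction on $n$. The ballot monomials can be ordered as $\omega_1,\omega_2,\dots$ so that the submodules $M_j=\sum_{i\le j}H\omega_i$ exhaust $\Lambda_n$ and
$$F^{(r)}\omega_j\in M_{j-1}\quad\text{for }r>k(\omega_j).$$
This is clear for $n=0$.

Assume it for $n$. Each $M_j$ is graded by $k$, so $M_j\otimes\Lambda_1$ is an $H$-submodule of $\Lambda_{n+1}$. Put $\omega=\omega_j$ and $\lambda=k(\omega)\ge0$. Then
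$$F^{(r)}(\omega\otimes1)=F^{(r)}\omega\otimes1\pm q^\lambda F^{(r-1)}\omega\otimes x,\qquad F^{(r)}(\omega\otimes x)=F^{(r)}\omega\otimes x .$$
Modulo $M_{j-1}\otimes\Lambda_1$, these formulas show that:

- $\omega\otimes1$ and $\omega\otimes x$ generate $M_j\otimes\Lambda_1$;
- $F^{(r)}(\omega\otimes1)=0$ for $r>\lambda+1$;
- $F^{(r)}(\omega\otimes x)\doteq F^{(r+1)}(\omega\otimes1)$ for $r\ge\lambda$.

Replace $\omega_j$ in the list by the pair $\omega\otimes1,\ \omega\otimes x$. If $\lambda=0$, the last statement with $r=0$ lets us omit $\omega\otimes x$. The new list consists exactly of the ballot monomials of $\Lambda_{n+1}$ and has the required property. ∎

*Proof of Theorem B.* In each part, call a linear map *allowed* if it satisfies the stated conditions. For $q=1$ the functor $\mathcal R$ is $\mathcal Z$, and it agrees with $\mathcal Q$ on cups and caps. By Lemma 5.1, the relevant functor takes values in allowed maps.

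In both parts an allowed map $\phi$ commutes with the operator $(-1)^nK$. The formula
$$F^{(r)}=F^{(r)}\otimes1+(F^{(r-1)}\otimes1)\big((-1)^nK\otimes x\big)\quad\text{on }\Lambda_n\otimes\Lambda_1$$
shows that $\phi\otimes1$ supercommutes with all $F^{(r)}$. In part 1, the analogous formula for $E^{(r)}$ gives the same conclusion for these operators. So $\phi\otimes1$ is allowed. Bending (5) and its inverse therefore preserve allowed maps, and we may assume $(n,m)=(2N,0)$.

An allowed functional kills $F^{(r)}\Lambda_{2N}$ for all $r\ge1$. By Lemma 5.2 it is determined by its values on ballot monomials. In part 1 it is determined by its values on those with $k=0$.

By (△), any such list of values is attained by exactly one combination of standard matchings in part 2, and of undotted matchings in part 1. The theorem now follows from Theorem A. ∎

At $q=1$ the $F^{(r)}$ are the odd elementary symmetric functions. The case $m=0$ of part 2 is closely related to the presentation of the odd cohomology of the $(N,N)$ Springer fibre in [LR, NV].

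## 6. Link homology

### 6.1 The complex

Let $D\subset\mathbb A$ be an oriented link diagram. Choose an arrow and a lift at each crossing. The resolutions and saddles form a cube in $\mathcal{BN}_q$, whose faces commute up to the signs in (C2).

By [ORS, Lemma 1.2], signs can be attached to the edges so that every face formally anticommutes. That lemma allows either of the two uniform sign conventions for ladybugs, called types X and Y, and ours is one of them. Let $[\![D]\!]_q$ be the resulting complex.

Its isomorphism type does not depend on the choices. Two sign assignments differ by a coboundary on the cube. Reversing an arrow is absorbed in the signs by (C1). Changing a lift multiplies all edges in one direction by the same unit.

We use the usual gradings. If $D$ has $n_\pm$ positive and negative crossings, a state $\sigma$ at a vertex of height $h$ has homological degree $h-n_-$, quantum degree $\sum_c\sigma(c)+h+n_+-2n_-$, and annular degree $k$.

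### 6.2 Proof of Theorem C

Isotopies of $D$ give isomorphic complexes. Let $D$ and $D'$ differ by a Reidemeister move in a disc $W$, and let $X$ be the set of crossings outside $W$. Lift all events over $W$ to one lift of $W$.

We first simplify both complexes as in [BN], then compare signs by a coboundary argument as in [ORS]. The new point is that the signs on ladybug faces are detected by moving the holes.

*Simplification.* We use Gaussian elimination in the following form. Suppose a complex splits as a graded object as $P\oplus P'\oplus R$, and the component $\varphi:P\to P'$ of its differential is invertible. Then it is homotopy equivalent to $R$ with differential $d_{RR}-d_{RP}\varphi^{-1}d_{P'R}$.

Apply (6) to the closed circle that appears in one local resolution in $W$, and call the two summands $+$ and $-$. By (C2), the saddles at $X$ are diagonal for this decomposition, with entries equal to saddles up to sign. By (C3), a merge of this circle is invertible on the $+$ summand, and a split creating it is invertible onto the $-$ summand. We eliminate these components simultaneously for all resolutions of $X$.

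For the first move, one elimination leaves a single arc in $W$.

For the second move, eliminate the merge and then the split. This leaves two parallel arcs. In these two moves there are no correction terms.

For the third move it suffices to treat $\beta_1\beta_2\beta_1\leftrightarrow\beta_2\beta_1\beta_2$ as an unoriented move, where the crossing $\beta_i$ has $0$-resolution $1$ and $1$-resolution the cup-cap tangle $U_i$. On each side, eliminate $101^+\to111$ and then $100\to101^-$. The only correction term goes from $001$ to $110$, and it is a saddle up to sign. On both sides we are left with
$$1\longrightarrow U_1\oplus U_2\longrightarrow U_1U_2\oplus U_2U_1,$$
in which all six components are saddles up to sign.

In every case, the two simplified complexes are indexed by the vertices of a contractible cell complex $Y\times[0,1]^X$. Here $Y$ is a point, or two squares glued along two adjacent edges. After isotopies in $W$, they have the same objects, and on each edge the same lifted saddle up to a sign $\zeta$. No power of $q$ occurs, because all local steps take place in one lift of $W$.

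*Comparison of signs.* The signs $\zeta$ are computed from (C1)–(C4), whose signs depend only on the picture in the oriented sphere. So they do not depend on $\Bbbk$ or $q$. They also do not change if we move the holes to other positions outside $W$ and away from the diagram. We may therefore work over $\mathbb Z[q^{\pm1}]$.

Take a square cell, and let $S$ be the composite along one of its two routes. These routes are the only directed paths between its extreme corners. Since the differential squares to zero in both complexes,
$$\Big(1-\prod\zeta\Big)S=0,$$
where the product is over the four edges. This holds for every position of the holes.

If the square is not a ladybug, $\mathcal R(S)$ has a unit entry, so $2S\ne0$.

If it is a ladybug, each of the four faces of its graph $G$ meets the complement of $W$. Indeed, if one saddle belongs to $X$, all four faces touch that crossing. Otherwise $G\cap W$ is the shadow of $\beta_1\beta_2$ or $\beta_2\beta_1$, all of whose regions reach $\partial W$. So we may put the holes in opposite faces. By (3), $\mathcal Q(S)$ then has an entry $\doteq q-q^{-1}$, and again $2S\ne0$.

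Hence $\prod\zeta=1$ on every square. So $\zeta$ is a cocycle, and therefore a coboundary. Rescaling the vertices by signs gives an isomorphism of the simplified complexes. The grading shifts are those of the undeformed theory. This proves invariance.

*The action.* Define $E^{(r)}$ and $F^{(r)}$ on $\mathcal Q(C)$ by the formulas of §5, using the variables of the essential circles. These operators supercommute with the maps of cylinders, births, deaths and dots.

By (6) and Theorem A, every morphism is a combination of composites of such cobordisms with cups and caps. By Lemma 5.1, the operators therefore supercommute with $\mathcal Q(S)$ for every $S$.

Let $\Phi$ be the parity operator of the exterior algebra. Then $\Phi^rE^{(r)}$ and $F^{(r)}\Phi^r$ commute with every $\mathcal Q(S)$, and hence with the differentials and the homotopy equivalences. They satisfy (8), and satisfy (7) up to sign. This gives an invariant action on homology. It preserves the homological degree and the difference between the quantum and annular degrees.

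*Dependence on $q$.* At $q=1$ we have $\mathcal Q=\mathcal Z_0$, so the complex is that of [GW].

For the closure of $\beta_1^2$, the cube is configuration (e) of §3, starting at $A,B$. In one quantum and annular bidegree the complex is
$$\langle1_c,1_{c'}\rangle\longrightarrow\langle x_a,x_b\rangle .$$
Up to units, the two images are $qx_a-q^{-1}x_b$ and $x_a-x_b$. So the homology has a summand $\Bbbk/(q-q^{-1})$. Over a field, the total dimension is larger when $q^2=1$ than it is for generic $q$. ∎

### 6.3 Proof of Corollary D

Take $\Bbbk=\mathbb Q$ and $q=1$. In every resolution, the number $n$ of essential circles has parity $\nu$. Put
$$e=E^{(2)}=\sum_{i<j}\partial_j\partial_i,\qquad f=F^{(2)}=\sum_{i<j}(-1)^{i+j}x_ix_j,\qquad\Omega_{ij}=\operatorname{sgn}(j-i).$$
The operators $e$ and $f$ act on homology by Theorem C.

From $[e,x_j]=\sum_l\Omega_{jl}\partial_l$ we get
$$[e,f]=\sum_{i<j}(-1)^{i+j}+\sum_{i,l}\Big(\sum_j(-1)^{i+j}\Omega_{ij}\Omega_{jl}\Big)x_i\partial_l .$$
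The first sum is $-\lfloor n/2\rfloor$. The inner sum is $(-1)^i\nu$ if $i\ne l$, and $1+(-1)^i\nu$ if $i=l$. Since $\sum_ix_i\partial_i=(n-k)/2$, it follows that
$$h:=[e,-f]=\frac{k-\nu}{2}+\nu FE .$$

If $\nu=1$, then $\sum_j(-1)^j\Omega_{jl}=0$ for all $l$. This gives $[e,F]=[f,E]=0$, and $[e,E]=[f,F]=0$ holds in any case. So $\nu FE$ commutes with $e$ and $f$ for both values of $\nu$.

Since $e$ and $f$ change $k$ by $4$ and $-4$, we have $[h,e]=2e$ and $[h,f]=-2f$. Thus $(e,h,-f)$ is an $\mathfrak{sl}_2$-triple.

Let $V$ be the part of the homology specified in the corollary. If $\nu=0$, then $h=k/2$, and we take $\chi$ to be the character of $V$.

If $\nu=1$, put $E'=\Phi E$ and $F'=F\Phi$. These operators square to zero and satisfy $E'F'+F'E'=1$. So
$$V=\ker E'\oplus F'\ker E',$$
and $F'$ is injective on $\ker E'$. The subspace $\ker E'$ is an $\mathfrak{sl}_2$-submodule on which $h=(k-1)/2$. If $\chi$ is its character, the two summands contribute $z\chi(z^2)$ and $z^{-1}\chi(z^2)$.

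The statements about $d_k$ follow from the symmetry and unimodality of $\mathfrak{sl}_2$-characters. ∎
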